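# Brun words: the exceptional set on three letters and the failure of balance on large alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix, Hejda and Steiner proved that almost every Brun word on three letters is balanced. We show that the exceptional set of frequency vectors has Hausdorff dimension exactly $3/2$. We also settle the question on all sufficiently large alphabets, where the answer is the opposite. On $d$ letters, the Lyapunov exponents of Brun's algorithm satisfy $\lambda_2/\lambda_1\ge 1-(\log d)^{-1+o(1)}$. Hence, for large $d$, almost every Brun word is unbalanced and the algorithm almost never converges strongly. This disproves a conjecture of Hardcastle and confirms, in high dimension, a numerical prediction of Berthé, Steiner and Thuswaldner.

## 1. Introduction

For an infinite word $\omega$, let $B_\omega(N)$ be the maximum of $\big||u|_i-|u'|_i\big|$ over all letters $i$ and all factors $u,u'$ with $|u|=|u'|\le N$. We call $\omega$ *balanced* (finitely balanced in [DHS]) if $B_\omega$ is bounded.

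Throughout, $d$ is the number of letters, so the associated continued fraction algorithm has dimension $d-1$. Its two largest Lyapunov exponents for the absolutely continuous invariant measure are $\lambda_1\ge\lambda_2$.

### Previous results

* **Three letters.** Delecroix, Hejda and Steiner [DHS, Theorem 3 and Corollary 1], using [AD], proved that the Brun word of almost every frequency vector is balanced. They also constructed uncountably many unbalanced Brun words. I know of no earlier determination of the size of the exceptional set.
* **Four letters.** Hardcastle [H] gave a computer-assisted proof that $\lambda_2<0$. Almost every Brun word is again balanced [BST23].
* **More letters.** Hardcastle conjectured that $\lambda_2<0$ in every dimension. Simulations by Berthé, Steiner and Thuswaldner [BST21, §6] suggest instead that $\lambda_2>0$ from dimension about $10$ on. The evidence has remained numerical; see the 2026 account in [ILT, §1].

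### New results

**Theorem A.** *The set of frequency vectors of unbalanced Brun words on three letters has Hausdorff dimension exactly $3/2$. So does the set of directions at which the two-dimensional Brun algorithm fails to converge strongly.*

**Theorem B.** *For every $\varepsilon\in(0,1)$ there is $d_0$ such that, for all $d\ge d_0$,*
$$\frac{\lambda_2}{\lambda_1}\ \ge\ 1-(\log d)^{-1+\varepsilon}>0 .$$
*For such $d$ and Lebesgue almost every direction, Brun's algorithm does not converge strongly, and the Brun word $\omega$ satisfies*
$$\liminf_{N\to\infty}\frac{\log B_\omega(N)}{\log N}\ \ge\ 1-(\log d)^{-1+\varepsilon}.$$

Theorem A replaces "measure zero" in [DHS] by the exact dimension. Theorem B shows that on large alphabets the typical imbalance exponent is close to its trivial upper bound $1$.

Neither proof uses a computer. We do not compute $d_0$, and the range $5\le d<d_0$ remains open. We do not treat the Arnoux–Rauzy part of [DHS]; see [Bo] for recent progress there.

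## 2. The algorithm and its words

Put $m=d-1$. We index letters and coordinates of $\mathbb R^d$ by $0,\dots,m$. For $x\in[0,1]^m$ write $\bar x=(1,x_1,\dots,x_m)$. Up to a permutation of the letters, every nonnegative direction has this form.

A *digit* is a pair $(j,a)$ with *index* $j\in\{1,\dots,m\}$ and integer $a\ge1$. Its substitution is
$$\sigma_{j,a}:\quad 0\mapsto 0^aj,\qquad j\mapsto 0,\qquad i\mapsto i\quad(i\ne0,j).$$
This is the substitution $\beta_{0j}^a$ of [DHS], composed with the renaming that keeps the largest coordinate in position $0$. Its incidence matrix $A=A_{j,a}$ is symmetric and unimodular:
$$(Az)_0=az_0+z_j,\qquad (Az)_j=z_0,\qquad (Az)_i=z_i\quad(i\neq 0,j).$$
Define $h_{j,a}:[0,1]^m\to[0,1]^m$ by $\overline{h_{j,a}(z)}=A\bar z/(a+z_j)$.

Suppose $x\in(0,1)^m$ has a unique largest coordinate $\xi(x)=x_j$. Its first digit is $(j,a)$ with $a=\lfloor1/x_j\rfloor$, and we put $Tx=h_{j,a}^{-1}(x)$. This is the multiplicative Brun algorithm, also called the modified Jacobi–Perron algorithm. The ratio $\lambda_2/\lambda_1$ is the same for the additive version.

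Call $x$ *regular* if all its iterates are defined and lie in $(0,1)^m$. The other points lie on countably many hyperplanes, so they affect neither theorem. For regular $x$ with digits $(j_n,a_n)_{n\ge0}$, matrices $A_n$ and substitutions $\sigma_n$, put
$$M_n=A_0\cdots A_{n-1},\qquad K_n=(M_n)_{00},\qquad \rho_n=\prod_{k<n}\xi(T^kx),$$
$$X^{(n)}=M_n^{-1}\bar x=\rho_n\,\overline{T^nx}.$$
The algorithm *converges strongly* at $x$ if the distances from the columns of $M_n$ to the line $\mathbb R\bar x$ tend to $0$.

For a finite digit word $w$, define $M(w)$, $K(w)$ and the composition $h_w$ in the same way. The Jacobian of $h_w$ at $z$ has absolute value $(M(w)\bar z)_0^{-d}$.

Every $A_{j,a}$ preserves the cone $\{z\ge0:z_0=\max_i z_i\}$. This cone therefore contains row $0$ of $M_n$, column $0$ of $M_n$, and the vector of column sums. So all column sums are at most $dK_n$, and
$$\frac1{dK_n}\le\rho_n\le\frac1{K_n},\qquad K(w)K(w')\le K(ww')\le dK(w)K(w').\tag{1}$$
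Directly from the algorithm,
$$X^{(n)}_i=\rho_{p+1}\quad\text{if $p\ge n$ is the first time with $j_p=i$.}\tag{2}$$
The remainder $X^{(n+1)}_{j_n}$ is at most $\rho_n/2$, and some index repeats among any $d$ consecutive digits. By (2), $\rho_{n+d}\le\rho_n/2$. Hence $K_n$ grows at least exponentially. Also every index $i$ occurs infinitely often, since otherwise $X_i^{(n)}$ would eventually be a positive constant.

Put $\Sigma_n=\sigma_0\cdots\sigma_{n-1}$. The *Brun word* of $x$ is $\omega(x)=\lim_n\Sigma_n(0)$. It contains every letter and satisfies $\omega(x)=\Sigma_n(\omega(T^nx))$. Thus the columns of $M_n$ are the letter-count vectors of factors of $\omega(x)$.

Finally, let $f$ be any limit of the frequency vectors of longer and longer prefixes of a word $\omega$. Averaging over all windows of length $|u|$ in these prefixes gives
$$\big||u|_i-f_i|u|\big|\le B_\omega(|u|)\qquad\text{for every factor }u.\tag{3}$$

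## 3. Three letters: proof of Theorem A

Let $d=3$. For regular $x$ put
$$\delta_n(x)=\max\{\|M_n^{\mathsf T}v\|_\infty:\ v\perp\bar x,\ \|v\|_\infty\le1\}.$$
Strong convergence is equivalent to $\delta_n\to0$. We write $v^{(n)}=M_n^{\mathsf T}v$. This vector is orthogonal to $\overline{T^nx}$, so $\delta_{n+k}(x)\le\delta_n(x)\delta_k(T^nx)$.

We use the following contraction estimate, due in substance to [AD, DHS]. Let $(j,a)$ be the first digit and $k$ the other index. Then $v_0=-x_jv_j-x_kv_k$, so
$$v^{(1)}_0=(1-ax_j)v_j-ax_kv_k.$$
Since $\frac12\le ax_j\le1$ and $x_k/x_j\le\xi(Tx)$, we obtain
$$|v_0^{(1)}|\le\frac{1+\xi(Tx)}2\,\|v\|_\infty,\qquad a|v_0|\le2\|v\|_\infty.\tag{4}$$
The other two coordinates of $v^{(1)}$ are coordinates of $v$. So $\delta_n$ is nonincreasing and at most $1$.

**Lemma 1.** *If $\sum_n\delta_n<\infty$, then $\omega(x)$ is balanced. If $\omega(x)$ is balanced, then $\delta_n\to0$.*

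The first assertion is a multiplicative form of [DHS, Proposition 1]. The second is related to [BST19, Proposition 4.3].

*Proof.* For $v\perp\bar x$, let $S(p)$ be the sum of the weights $v_i$ over the first $p$ letters of $\omega=\omega(x)$. Put $f=\bar x/\|\bar x\|_1$.

Every proper prefix of a word $\sigma_k(i)$ is $0^b$ with $b\le a_k$. Hence every prefix of $\omega$ has a Dumont–Thomas decomposition $\Sigma_n(0)^{b_n}\cdots\Sigma_0(0)^{b_0}$ with $b_k\le a_k$. By (4), $|S(p)|\le2\|v\|_\infty\sum_k\delta_k$. Taking $v=e_i-f_i(1,1,1)$ proves the first assertion.

Now suppose $\omega$ is balanced. Since $\delta_n\le1$, the frequency vectors of the prefixes $\Sigma_n(0)$ tend to $f$. So $S$ is bounded by (3). Given $\eta>0$, choose $p_\pm$ with
$$S(p_+)>\sup S-\eta,\qquad S(p_-)<\inf S+\eta,$$
and choose $n$ with $|\Sigma_n(0)|\ge p_\pm$.

For all large $n'$, both indices occur among $j_n,\dots,j_{n'-1}$, so every $\Sigma_{n'}(i)$ begins with $\Sigma_n(0)$. If $r$ is a cutting point of the decomposition of $\omega$ into the words $\Sigma_{n'}(i)$, then $S(r+p_\pm)=S(r)+S(p_\pm)$. This forces $|S(r)|<\eta$. Taking differences at consecutive cutting points gives $\|v^{(n')}\|_\infty<2\eta$. ∎

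It now suffices to prove
$$\dim_H\Big\{\sum_n\delta_n=\infty\Big\}\le\frac32,\qquad \dim_H\{\delta_n\not\to0\}\ge\frac32.$$

### 3.1 The upper bound

A *run* of a digit word is a maximal block of digits with the same index. Let $b(w)$ be the number of runs of $w$.

**Lemma 2.** *If the first $N$ digits of $x$ form a word with six runs, then $\delta_N(x)\le1-1/(8K_N)$.*

*Proof.* Let $n$ be the last position of the second run, and let $l\in\{n-1,n,n+1\}$. Both indices occur at positions in $[l+2,N)$. By (1) and (2), both coordinates of $T^{l+2}x$ are at least $1/(3K_N)$. Therefore
$$\xi(T^{l+1}x)\le\Big(1+\frac1{3K_N}\Big)^{-1}\le1-\frac1{4K_N}.$$
By (4), $|v_0^{(l+1)}|\le(1-\frac1{8K_N})\|v\|_\infty$. Since $j_n\ne j_{n+1}$, the three coordinates of $v^{(n+2)}$ are $v_0^{(n)}$, $v_0^{(n+1)}$ and $v_0^{(n+2)}$. ∎

The cylinder $C(w)=h_w([0,1]^2)$ is convex and has area at most $K^{-3}$, where $K=K(w)$. Applying $\delta_n\le1$ to $v=e_i-x_ie_0$ gives $|M(w)_{i0}-Kx_i|\le1$ on a dense subset of $C(w)$. So $C(w)$ has diameter $\alpha\le3/K$.

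It follows that $C(w)$ lies in an $\alpha\times\beta$ rectangle with $\beta\le\alpha$ and $\alpha\beta\le2K^{-3}$. Cover this rectangle by squares of side $\beta$. For $1\le\gamma\le2$, the $\gamma$-dimensional Hausdorff content of $C(w)$ is then
$$O(\alpha\beta^{\gamma-1})=O\big(\alpha^{2-\gamma}(\alpha\beta)^{\gamma-1}\big)=O(K^{1-2\gamma}).\tag{5}$$

Fix $\varepsilon\in(0,\frac12)$. For a single run with partial quotients $a_1,\dots,a_r$, the number $K$ is the denominator of $[0;a_1,\dots,a_r]$. So at most $4q$ runs have $K=q$, and $Z=\sum_{\text{runs}}K^{-2-\varepsilon}$ is finite.

Choose $\eta>0$ with $Ze^{-\varepsilon/\eta}<1$, and put $\mathcal W=\{w:b(w)\le\eta\log K(w)\}$. By (1),
$$\sum_{w\in\mathcal W}K(w)^{-2-2\varepsilon}\le\sum_{b\ge0}Z^be^{-\varepsilon b/\eta}<\infty .$$
By (5), the points whose digit sequences have infinitely many prefixes in $\mathcal W$ form a set of dimension at most $\frac32+\varepsilon$.

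Let $x$ be any other regular point. For large $n$, its first $n$ digits contain $b_n>\eta\log K_n$ runs. Form $\lfloor b_n/6\rfloor$ consecutive groups of six runs. By (1), fewer than $b_n/24$ groups have $K>e^{24/\eta}$. So, for large $n$, at least $b_n/12$ groups have $K\le e^{24/\eta}$. Lemma 2 gives
$$\delta_n\le\big(1-\tfrac18e^{-24/\eta}\big)^{b_n/12}\le K_n^{-c}$$
for some $c>0$. Hence $\sum\delta_n<\infty$. Letting $\varepsilon\to0$ proves the upper bound.

### 3.2 The lower bound

**A Cantor set.** Fix a large integer $n_0$. For $n\ge1$ put
$$H_n=(n+n_0)^2,\qquad Q_n=2^{n+n_0},\qquad P_n=Q_1\cdots Q_n.$$
There are $\asymp Q_n^2$ reduced fractions $p/q\in(\frac13,\frac12)$ with $Q_n\le q\le2Q_n$. To each such fraction $p/q=[0;a_1,\dots,a_r]$, with $a_r\ge2$, attach the *$n$-block*
$$w_n=(1,a_1)\cdots(1,a_r)\,(1,H_n)\,(2,1).$$

Cylinder diameters tend to zero, so each sequence $w_1w_2\cdots$ determines one point $x$. Both indices occur infinitely often. The formula for $h_{j,a}$ then shows that the points determined by all tails of the sequence have positive coordinates, and hence coordinates less than $1$. Thus $x$ is regular and has the prescribed digits.

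Let $F$ be the set of these points. Let $\nu$ be the measure on $F$ obtained by choosing the blocks independently and uniformly. For $x\in F$, let $z^n$ be the point with digits $w_{n+1}w_{n+2}\cdots$, and put $\kappa_n=K(w_1\cdots w_n)$.

The digits of index $1$ in $w_n$ act on coordinates $0,1$ by a unimodular matrix
$$J=\begin{pmatrix}q^*&q\\p^*&p\end{pmatrix},\qquad H_nq\le q^*\le(H_n+1)q.$$
We have $M(w_n)\bar z=\big(J(1+z_2,z_1)^{\mathsf T},\,1\big)$ and $K(w_n)=q^*$. Consequently
$$|z_1^{n-1}-p/q|\le Q_n^{-2},\qquad \frac1{3q^*}\le z_2^{n-1}\le\frac1{q^*}.\tag{6}$$
Since $\log P_n\asymp n^2$, (1) gives $\kappa_n=P_n^{1+o(1)}$, uniformly on $F$. Also $P_{n+1}=P_n^{1+o(1)}$.

**There is no strong convergence on $F$.** Put
$$u^n=M(w_1\cdots w_n)^{\mathsf T}(e_2-x_2e_0).$$
Then $\|u^n\|_\infty\le1$, $u^n\perp\overline{z^n}$ and $u_2^0=1$. We claim that
$$|u_2^n|\ge\frac12,\qquad |u_1^n|\ge\frac1{4H_n}\qquad(n\ge1).\tag{7}$$

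Write $(\alpha,\beta)^{\mathsf T}=J^{\mathsf T}(u_0^{n-1},u_1^{n-1})^{\mathsf T}$. Then
$$u^n=(\alpha+u_2^{n-1},\ \beta,\ \alpha),\qquad \beta=\frac q{q^*}\,\alpha\pm\frac{u_1^{n-1}}{q^*}.$$
In particular $|\beta|\le2/H_n$. Orthogonality and (6) give
$$|u_2^n+u_2^{n-1}|=|\beta z_1^n+\alpha z_2^n|\le3/H_n.$$
As $\sum_n3/H_n\le\frac12$, the first inequality in (7) follows. The second follows from $|\beta|\ge\frac1{2(H_n+1)}-\frac1{H_nQ_n}$. Thus $\delta_n\ge\frac12$ on $F$ for all $n$.

**The measure of a ball.** Let $M=M(w_1\cdots w_n)$ and $h=h_{w_1\cdots w_n}$. For $x=h(z)$ and $x'=h(z')$,
$$x_i'-x_i=\frac{M^{\mathsf T}(e_i-x_ie_0)\cdot(\bar z'-\bar z)}{(M\bar z')_0},\qquad \kappa_n\le(M\bar z')_0\le3\kappa_n.\tag{8}$$
By (4) and continuity, the entries of $Dh$ are therefore at most $1/\kappa_n$ in absolute value. Also $|\det Dh|\ge(3\kappa_n)^{-3}$. Hence $h^{-1}$ is $O(\kappa_n^2)$-Lipschitz on the convex set $C(w_1\cdots w_n)$.

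By (6), $z^n$ is at distance at least $P_n^{-o(1)}$ from the boundary of the square. So each $x\in F$ is at distance at least $P_n^{-2-o(1)}$ from the boundary of its cylinder $C(w_1\cdots w_n)$.

Fix $\varepsilon>0$, and let $\mathcal B$ be a ball of small radius $r$ centred in $F$. Take $n$ and $N$ maximal subject to
$$r\le P_n^{-2-\varepsilon},\qquad r\le P_N^{-1-\varepsilon}.$$
By the preceding paragraph, all points of $F\cap\mathcal B$ have the same first $n$ blocks.

Let $n\le k<N$, so that $\kappa_kr\le1/Q_{k+1}$. Take two points of $F\cap\mathcal B$ with the same first $k$ blocks, and let $z,z'$ be their tails after these blocks. Use (8) with $i=2$, together with (6) and (7):
$$\frac{|z_1-z_1'|}{4H_k}\le6\kappa_kr+|z_2-z_2'|\le\frac7{Q_{k+1}}.$$
By (6), the fractions defining their next blocks differ by $O(H_k/Q_{k+1})$. Distinct admissible fractions differ by at least $1/(4Q_{k+1}^2)$. So, given the first $k$ blocks, only $O(H_kQ_{k+1})$ choices of the next block are compatible with $\mathcal B$. Therefore
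$$\nu(\mathcal B)\le\prod_{k=1}^n\frac C{Q_k^2}\ \prod_{k=n}^{N-1}\frac{CH_k}{Q_{k+1}}=(P_nP_N)^{-1+o(1)}=r^{\frac1{2+\varepsilon}+\frac1{1+\varepsilon}-o(1)} .$$
The mass distribution principle, followed by $\varepsilon\to0$, gives $\dim_HF\ge\frac32$. This proves Theorem A. ∎

## 4. Large alphabets: proof of Theorem B

Fix $\varepsilon\in(0,1)$, let $d$ be large, and put
$$\ell=\log d,\qquad \tau=d/\ell,\qquad n=\lfloor d\,\ell^{1-\varepsilon}\rfloor.$$
Implied constants may depend on $\varepsilon$ and on an exponent $p$, but never on $d$. We write $|\cdot|$ for Euclidean norms.

The idea is as follows. A typical step divides the largest coordinate by roughly $\tau$. So the logarithm of a coordinate, taken modulo $\log\tau$, is almost conserved for a long time. This gives a second strongly expanded direction for $M_n$ (Lemma 4). To pass from this finite time to the Lyapunov exponent, we must exclude cancellation between the past and the future. That follows from the permutation symmetry of the algorithm (Lemma 6).

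### 4.1 The invariant measure

We use the classical natural extension (see [AN, S])
$$\widehat T(x,y)=(Tx,\,h_{j,a}(y)),\qquad x,y\in(0,1)^m,$$
where $(j,a)$ is the first digit of $x$. Put $s=\bar x\cdot\bar y\in[1,d]$.

The map $\widehat T$ is almost everywhere bijective, and it preserves the probability measure $\mu$ with density proportional to $s^{-d}$. Indeed, if $(x',y')=\widehat T(x,y)$, the Jacobian formula and the symmetry of $A$ give
$$\frac{dx\,dy}{(\bar x\cdot\bar y)^d}=\frac{dx'\,dy}{(\bar x'\cdot A\bar y)^d}=\frac{dx'\,dy'}{(\bar x'\cdot\bar y')^d}.$$
The $x$-marginal of $\mu$ is equivalent to Lebesgue measure, and the algorithm is ergodic for it [S].

Put $G=-\log\xi(x)$. It is integrable by Lemma 3 below, so the matrix cocycle is log-integrable. By (1) and the subadditive ergodic theorem,
$$\lambda_1=\mathbb E\,G,\qquad \lambda_1+\lambda_2=\lim_{k\to\infty}\frac1k\,\mathbb E\log\|{\wedge^2}M_k\|.\tag{9}$$
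For almost every $x$, the $i$-th singular value of $M_k$ is $e^{k\lambda_i+o(k)}$.

To estimate $\mu$, add a variable $t>0$ and give $(t,x,y)$ the probability density proportional to $t^me^{-ts}$. Put
$$\Lambda(t)=\int_0^t\frac{1-e^{-r}}r\,dr,$$
so that $\Lambda(t)=\log t+O(1)$ for $t\ge1$. Direct integration shows:

* The law of $(x,y)$ is $\mu$. Given $(x,y)$, the variable $ts$ has the Gamma law with mean and variance $d$.
* Given $t$, the pairs $(x_i,y_i)$ are independent, with density $te^{-tx_iy_i}/\Lambda(t)$.
* The density of $t$ is proportional to $e^{-t}\Lambda(t)^m$.

Related large-dimension asymptotics for Brun's algorithm appear in [BLV]. Write $x_{\min}=\min_ix_i$, and let $\|\cdot\|_{L^p}$ refer to the probability measure above.

**Lemma 3.** *For each fixed $p\ge1$:*

*(a) $\mathbb P(t\notin[\tau/2,2\tau])=O(1/d)$ and $\|1/s\|_{L^p}=O(1/\ell)$.*

*(b) $\|G\|_{L^p}=O(1/\tau)$ and $\lambda_1\ge1/(10\tau)$.*

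*(c) Given $(t,y)$, the $x_i$ are independent with densities at most $1+t$. The same holds with $x$ and $y$ exchanged. Moreover $\mathbb P(x_{\min}\le r)\le d^2r$, and hence $\|\log x_{\min}\|_{L^2}=O(\ell)$.*

*(d) With probability $1-O(1/d)$, both sets*
$$I_+=\{i\ge1:x_i\ge\tau^{-1/8}\},\qquad I_-=\{i\ge1:\tau^{-5/8}\le x_i\le\tau^{-1/2}\}$$
*satisfy $\sum_{i\in I_\pm}x_iy_i\ge s/20$.*

*Proof.* (a) The logarithmic derivative of the density of $t$ is
$$-1+\frac{m(1-e^{-t})}{t\Lambda(t)}.$$
It decreases in $t$, and equals $-1+1/\alpha+o(1)$ at $t=\alpha\tau$ for fixed $\alpha>0$. So it is at least $\frac14$ for $t\le\frac34\tau$, and at most $-\frac14$ for $t\ge\frac32\tau$. Comparing the density with its translates gives
$$\mathbb P(t\le\tau/2)\le e^{-\tau/16},\qquad \mathbb P(t\ge\tfrac32\tau+r)\le e^{-r/4}\quad(r\ge0).\tag{10}$$
In particular $\|t\|_{L^p}=O(\tau)$. Now use $1/s=\mathbb E(t\mid x,y)/d$ and Jensen's inequality.

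(b) We have $\mathbb P(G>g\mid t)=\big(\Lambda(te^{-g})/\Lambda(t)\big)^m$. The function $r\mapsto\Lambda(e^r)$ is log-concave, being the integral from $-\infty$ of the log-concave function $1-\exp(-e^r)$. Hence
$$\mathbb P(G>g\mid t)\le\exp\Big(-mg\,\frac{1-e^{-t}}{\Lambda(t)}\Big).$$
Since $\Lambda(t)/(1-e^{-t})=O(\log(2+t))$, (10) gives $\|G\|_{L^p}=O(\ell/d)$.

Given $t$, the density of $-\log x_i$ is at most $1/\Lambda(t)$. For $t\ge\tau/2$ we thus have
$$\mathbb P\big(G\le\tfrac1{4\tau}\,\big|\,t\big)\le\frac m{4\tau\Lambda(t)}\le\frac12 .$$
Together with (a), this gives the bound on $\lambda_1=\mathbb EG$.

(c) The conditional density of $x_i$ is at most $ty_i/(1-e^{-ty_i})\le1+t$. The rest follows from a union bound and $\mathbb E(1+t)\le d$.

(d) Fix $t\in[\tau/2,2\tau]$. Given $x_i$, the variable $tx_iy_i$ is a standard exponential variable conditioned to be at most $tx_i$. Its second moment is at most $2$, and its mean is $1-o(1)$ when $x_i\ge\tau^{-5/8}$. Also $\mathbb P(i\in I_\pm\mid t)=\frac18+o(1)$. By Chebyshev's inequality, $\sum_{i\in I_\pm}tx_iy_i\ge d/10$ with conditional probability $1-O(1/d)$. Finally, $\mathbb P(ts>2d)\le1/d$. ∎

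### 4.2 An almost conserved phase

Put
$$\varphi(r)=\cos\Big(2\pi\,\frac{\log r}{\log\tau}\Big),\qquad Y_i^{(k)}=X_i^{(k)}\varphi\big(X_i^{(k)}\big).$$
Define $g=g(x)\in\mathbb R^d$ by $(M_nY^{(n)})_i=\bar x_i\,g_i$.

**Lemma 4.** $\mu\big(\max_ig_i-\min_ig_i<1\big)=O(\ell^{-2})$.

*Proof.* We telescope:
$$M_nY^{(n)}-Y^{(0)}=\sum_{k<n}M_k\big(A_kY^{(k+1)}-Y^{(k)}\big).\tag{11}$$
Only coordinate $0$ of the bracket can be nonzero. With $\xi=\xi(T^kx)$ and $R=1-a_k\xi$, this coordinate equals
$$\rho_k\Big[a_k\xi\big(\varphi(\rho_k\xi)-\varphi(\rho_k)\big)+R\big(\varphi(\rho_kR)-\varphi(\rho_k)\big)\Big].$$
Since $\varphi(\tau r)=\varphi(r)$, its absolute value is at most
$$\frac{2\pi\rho_k}{\log\tau}\big(|\log\xi|+R\,|\log(\tau R)|\big)\le\frac{2\pi\rho_k}{\log\tau}\,\Phi(T^kx),\qquad \Phi=G+\frac1\tau+\tau G^2.$$
Here we used $R\le1-\xi\le|\log\xi|$ and $r|\log r|\le1+r^2$.

We also have
$$s=X^{(k)}\cdot M_k^{\mathsf T}\bar y=\rho_k\,(M_k^{\mathsf T}\bar y)_0\,(s\circ\widehat T^k).$$
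Take absolute values coordinatewise in (11), and then the scalar product with $\bar y/s$. This gives
$$\Theta:=\frac1s\sum_i\bar x_i\bar y_i\,|g_i-\varphi(\bar x_i)|\ \le\ \frac{2\pi}{\log\tau}\sum_{k<n}\frac\Phi s\circ\widehat T^k .$$
By Lemma 3(a,b) and Hölder's inequality, $\|\Phi/s\|_{L^p}=O(1/(\tau\ell))=O(1/d)$. Invariance of $\mu$ then yields $\|\Theta\|_{L^p}=O(\ell^{-\varepsilon})$.

If $\max g-\min g<1$, then either all $g_i\le\frac12$ or all $g_i\ge-\frac12$. But $\varphi(x_i)\ge1/\sqrt2$ on $I_+$, and $\varphi(x_i)\le-1/\sqrt2$ on $I_-$. On the event of Lemma 3(d), this forces $\Theta>1/100$. Markov's inequality with $p=2/\varepsilon$ finishes the proof. ∎

### 4.3 The past is transverse to the future

For $f:\{\pm1\}^N\to\{\pm1\}$, let $\mathrm{Inf}_i(f)$ be the probability, under the uniform measure, that flipping coordinate $i$ changes $f$. Put $I(f)=\sum_i\mathrm{Inf}_i(f)$. We use the convention $\operatorname{sgn}0=-1$.

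The next lemma is due to [DRST, HKM], and we include the short proof. The idea of using such bounds for anti-concentration is Kane's; see [MNV].

**Lemma 5.** *If $P$ is a real polynomial of degree at most $2$, then $I(\operatorname{sgn}P)\le\sqrt2\,N^{3/4}$.*

*Proof.* We may assume that $P$ is multilinear in $b\in\{\pm1\}^N$. Put $f=\operatorname{sgn}P$ and $f_i=\operatorname{sgn}(\partial P/\partial b_i)$. The function $f_i$ does not depend on $b_i$, and $\mathrm{Inf}_i(f)=\mathbb E(f\,b_if_i)$. Hence
$$I(f)^2\le\mathbb E\Big(\sum_ib_if_i\Big)^2.$$
In degree at most $1$, the $f_i$ are constant, so $I(f)\le\sqrt N$.

In degree $2$, averaging first over $b_i$ and $b_j$ gives, for $i\ne j$,
$$\mathbb E(b_ib_jf_if_j)\le\tfrac12\big(\mathrm{Inf}_j(f_i)+\mathrm{Inf}_i(f_j)\big).$$
Thus $I(f)^2\le N+\sum_iI(f_i)\le N+N^{3/2}$. ∎

A *plane field* is a measurable assignment, to almost every $y\in(0,1)^m$, of a two-dimensional subspace $W(y)\subset\mathbb R^d$ containing $\bar y$. It is *symmetric* if $W(\pi y)=\pi W(y)$ for every permutation $\pi$ of the coordinates $1,\dots,m$.

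**Lemma 6.** *Let $V,W$ be plane fields, with $W$ symmetric. Choose measurable unit vectors $c(x)\in V(x)\cap\bar x^\perp$ and $w(y)\in W(y)\cap\bar y^\perp$, and put*
$$D(x,y)=\langle\bar x\wedge c(x),\ \bar y\wedge w(y)\rangle.$$
*Then $\mu(|D|\le d^{-21})=O(d^{-1/8})$, uniformly in $V$ and $W$.*

*Proof.* Put $\eta=d^{-21}$ and
$$u=c-\frac{c\cdot\bar y}s\,\bar x,\qquad v=w-\frac{\bar x\cdot w}s\,\bar y.$$
Then $u\perp\bar y$, $v\perp\bar x$, and $D=\langle\bar x\wedge u,\bar y\wedge v\rangle=s\,(u\cdot v)$. For any vector $z$ and $1\le i<j\le m$, write $z_{ij}=z_i-z_j$.

*Step 1: the coordinates of $u$ and $v$ are usually separated.* Let $\mathcal G$ be the event that $|u_{ij}|,|v_{ij}|\ge d^{-10}$ for all $1\le i<j\le m$. We show that $\mu(\mathcal G^c)=O(1/d)$.

Fix $i<j$ and condition on a value $t\le2\tau$. The conditional densities in Lemma 3(c) are then at most $d$. So $|y_{ij}|<d^{-4}$ has probability at most $2d^{-3}$.

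Now also fix $y$ with $|y_{ij}|\ge d^{-4}$. We have
$$s\,v_{ij}=\bar x\cdot z,\qquad z=w_{ij}\,\bar y-y_{ij}\,w.$$
The vector $z$ depends only on $y$. Since $w$ is a unit vector orthogonal to $\bar y$, we have $|z|\ge d^{-4}$. There are two cases.

* If $|z_k|\ge|z|/(4d)$ for some $k\ge1$, integrating over $x_k$ shows that $|\bar x\cdot z|<d^{-9}$ has probability at most $8d^{-3}$.
* Otherwise $\sum_{k\ge1}|z_k|\le|z|/4$ and $|z_0|\ge3|z|/4$. Then $|\bar x\cdot z|\ge|z|/2\ge d^{-9}$ for every $x$.

As $s\le d$, the event $|v_{ij}|<d^{-10}$ has probability at most $10d^{-3}$ given $t$. The same argument applies to $u$. A union bound and Lemma 3(a) prove the claim.

*Step 2: on $\mathcal G$, every transposition destroys a small value of $D$.* The transposition $\pi=(i\,j)$ acts by $\pi z=z-z_{ij}(e_i-e_j)$. Hence
$$\langle\bar x\wedge c,\ \pi\bar y\wedge\pi w\rangle=\det\begin{pmatrix}s-x_{ij}y_{ij}&-x_{ij}v_{ij}\\-u_{ij}y_{ij}&u\cdot v-u_{ij}v_{ij}\end{pmatrix}=\Big(1-\frac{x_{ij}y_{ij}}s\Big)D-s\,u_{ij}v_{ij}.$$
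Since $W$ is symmetric, the left side is $\pm D(x,\pi y)$. Let $\mathcal E=\mathcal G\cap\{|D|\le\eta\}$. For $(x,y)\in\mathcal E$ and every transposition $\pi$, we get
$$|D(x,\pi y)|\ge d^{-20}-2\eta>\eta.\tag{12}$$

*Step 3: many transpositions almost preserve the measure.* Put $N=\lfloor\sqrt d\rfloor$. Given $t\in[\tau/2,2\tau]$, the number of $i$ with $x_i\le1/t$ is binomial with mean $m\Lambda(1)/\Lambda(t)\asymp\tau$. It is at least $2N$ with probability $1-O(1/\tau)$.

Fix such a pair $(t,x)$. List the $2N$ smallest coordinates of $x$ in increasing order and pair them consecutively. The sum of $|x_{ij}|$ over these pairs is at most $1/t$. The corresponding $N$ disjoint transpositions generate a group $\Pi\cong\{\pm1\}^N$.

The conditional density of $y$ is proportional to $\exp(-t\sum_ix_iy_i)$. Any element of $\Pi$ changes it by a factor at most $e$. Averaging over $\Pi$ gives
$$\mathbb P(\mathcal E\mid t,x)\le e\cdot\operatorname*{ess\,sup}_y\ 2^{-N}\,\#\{\pi\in\Pi:(x,\pi y)\in\mathcal E\}.\tag{13}$$

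Fix $y$, and put $P(\pi)=\langle\bar x\wedge c(x),\ \pi\bar y\wedge\pi w(y)\rangle$. The matrix of $\pi$ is affine in the $N$ signs, so $P$ has degree at most $2$. Also $|P(\pi)|=|D(x,\pi y)|$.

By (12), every vertex of the cube counted in (13) has $|P|\le\eta$, while all its $N$ neighbours have $|P|>\eta$. Along each of these edges, $\operatorname{sgn}(P-\eta)$ or $\operatorname{sgn}(-P-\eta)$ changes. By Lemma 5 there are $O(2^NN^{3/4})$ such edges. So the right side of (13) is $O(N^{-1/4})=O(d^{-1/8})$. Adding the exceptional probabilities from Steps 1 and 3 proves the lemma. ∎

### 4.4 A worst-case bound

The next lemma controls the loss on the exceptional events.

**Lemma 7.** *For every regular $x$ and every $k\ge0$, the operator norm of $M_k^{-1}$ for the maximum norm is at most $\rho_k^{-2}/(T^kx)_{\min}$.*

*Proof.* Let $\|z\|_\infty\le1$. We show by induction on $k$ that
$$|(M_k^{-1}z)_i|\le\frac1{\rho_kX_i^{(k)}}\qquad\text{for all }i.$$
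This holds for $k=0$.

Let $(j,a)$ be the digit at time $k$, and put $\xi=\xi(T^kx)$ and $R=1-a\xi$. The matrix $A_k^{-1}$ moves coordinate $j$ to position $0$, and puts (coordinate $0$) $-\,a\cdot$(coordinate $j$) in position $j$. Since $\rho_{k+1}\le\rho_k$, only position $j$ needs checking.

There the new value is at most $\rho_k^{-2}(1+a/\xi)$ in absolute value, and the required bound is $\rho_k^{-2}/(\xi R)$. It holds because $R\le\xi\le1$ gives $R\xi+aR\le R+a\xi=1$. ∎

### 4.5 The second exponent

Let $W$ be any symmetric plane field, with $w$ as in Lemma 6. Let
$$\Gamma_W(x,y)=\frac{|M_n^{\mathsf T}\bar y\wedge M_n^{\mathsf T}w(y)|}{|\bar y\wedge w(y)|}$$
be the factor by which $M_n(x)^{\mathsf T}$ multiplies area on $W(y)$. We claim that, uniformly in $W$,
$$\mathbb E\log\Gamma_W\ \ge\ 2n\lambda_1-O(\ell).\tag{14}$$

Take $V(x)=\operatorname{span}(\bar x,M_nY^{(n)})$ when this is a plane, and $V(x)=\operatorname{span}(\bar x,e_0)$ otherwise. By Lemmas 3(c), 4 and 6, outside an event $\mathcal F$ of probability $O(\ell^{-2})$ we have
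$$x_{\min}\ge d^{-3},\qquad \max g-\min g\ge1,\qquad |D|\ge d^{-21}.$$

The coordinates of $\bar x\wedge M_nY^{(n)}$ are $\bar x_i\bar x_j(g_j-g_i)$. So its norm is at least $d^{-6}$ outside $\mathcal F$. Since $M_nX^{(n)}=\bar x$,
$$\big|\langle X^{(n)}\wedge Y^{(n)},\ M_n^{\mathsf T}\bar y\wedge M_n^{\mathsf T}w\rangle\big|=\frac{|\bar x\wedge M_nY^{(n)}|}{|\bar x|}\,|D|.$$
Also $|X^{(n)}\wedge Y^{(n)}|\le d\rho_n^2$ and $|\bar x|,|\bar y|\le\sqrt d$. Therefore
$$\rho_n^2\,\Gamma_W\ge d^{-29}\qquad\text{outside }\mathcal F.$$

Everywhere, $\Gamma_W$ is at least the square of the smallest singular value of $M_n$. By Lemma 7, $\log(\rho_n^2\Gamma_W)\ge-\Psi$, where
$$\Psi=6|\log\rho_n|+2|\log(T^nx)_{\min}|+\ell.$$
Lemma 3(b,c) and invariance give $\|\Psi\|_{L^2}=O(n/\tau+\ell)=O(\ell^2)$. By the Cauchy–Schwarz inequality,
$$\mathbb E\log(\rho_n^2\Gamma_W)\ge-29\ell-\|\Psi\|_{L^2}\,\mu(\mathcal F)^{1/2}\ge-O(\ell).$$
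Since $\mathbb E\log\rho_n=-n\lambda_1$, this proves (14).

We now iterate (14). For $k\ge0$ and regular $y$, put
$$W_k(y)=M_k(y)\operatorname{span}\big(\overline{T^ky},\,e_0\big).$$
This is a plane field. It is symmetric because the algorithm commutes with permutations of $1,\dots,m$.

If $(x',y')=\widehat T^k(x,y)$, the first $k$ digits of $y'$ are those of $x$ in reverse order. Thus $T^ky'=y$ and $M_k(y')=M_k(x)^{\mathsf T}$, so
$$M_k(x)^{\mathsf T}\,W_0(y)=W_k(y').$$
Area factors multiply, and hence
$$\|{\wedge^2}M_{kn}(x)\|\ \ge\ \prod_{r=0}^{k-1}\Gamma_{W_{rn}}\big(\widehat T^{rn}(x,y)\big).$$
Take logarithms and expectations. By (9) and (14),
$$\lambda_1+\lambda_2\ge2\lambda_1-O(\ell/n).$$
By Lemma 3(b),
$$\frac{\lambda_2}{\lambda_1}\ge1-O\Big(\frac{\ell\tau}n\Big)=1-O(\ell^{-1+\varepsilon}).$$
Applying this with $\varepsilon/2$ in place of $\varepsilon$ absorbs the constant and proves the first assertion of Theorem B.

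### 4.6 Convergence and balance

For almost every $x$, the second singular value of $M_k$ is $e^{k\lambda_2+o(k)}$, and $K_k=e^{k\lambda_1+o(k)}$. The second singular value is the distance, in Euclidean operator norm, from $M_k$ to the matrices of rank at most one.

Since $\lambda_2>0$, the largest distance from a column of $M_k$ to $\mathbb R\bar x$ tends to infinity. So strong convergence fails.

The columns of $M_k$ count the letters in factors of $\omega=\omega(x)$ of length at most $dK_k$. By (3), $M_k$ differs from a rank-one matrix by at most $B_\omega(dK_k)$ in every entry. Hence
$$d\,B_\omega(dK_k)\ge e^{k\lambda_2+o(k)}.$$
Since $B_\omega$ is nondecreasing and $\log K_k\sim k\lambda_1$,
$$\liminf_{N\to\infty}\frac{\log B_\omega(N)}{\log N}\ge\frac{\lambda_2}{\lambda_1}.$$
This completes the proof of Theorem B. ∎
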